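\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\SC}{\textsc{Stable Core}}

\title{The Complexity of Core Stability in Transferable Utility Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a cooperative game with transferable utility, each coalition of $n$ players has a value, and the core consists of the ways of sharing the total value that give every coalition at least its own value. The core is \emph{stable}, in the sense of von Neumann and Morgenstern, if every imputation outside it is dominated by one inside it. How to recognize the games with a stable core is a classical question. Many sufficient conditions and some finite tests are known, but the complexity of the problem has remained open. We determine it for three standard representations of games.

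For games given by their full table of values, we give an algorithm with dependence $2^{O(n^2)}$ on the number of players. We show that $2^{o(n^2)}$ is impossible under the Exponential Time Hypothesis, even for totally balanced games. Under this hypothesis, therefore, no test for core stability runs in time polynomial in the size of the table.

For succinct games the problem is complete for the \emph{third} level of the polynomial hierarchy: it is $\Pi_3^p$-complete for marginal contribution nets. It is coNP-complete when the coalitions of positive value are listed. All lower bounds come from one construction, in which a deviating coalition selects a constraint by spelling out its address in binary. This device is adapted from the work of Hanaka, K\"ohler and Lampis on hedonic games.
\end{abstract}

\section{Introduction}

\emph{Cooperative games with transferable utility} describe players who must divide a joint profit, knowing what each coalition could earn alone. The oldest solution concept for these games is the \emph{stable set} of von Neumann and Morgenstern~\cite{vNM}. One division dominates another if some coalition can afford its share of the first and all its members strictly prefer it. A set of divisions is stable if its elements do not dominate each other and every other division is dominated by one of them. A game may have many stable sets, or none~\cite{Lucas}.

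The \emph{core}~\cite{Gillies} is much easier to work with, as it is a polytope with one inequality per coalition. It has a weakness, however: a division may be excluded from the core only because of proposals that are themselves excluded. This does not happen precisely when the core is a stable set, in which case it is the only stable set and the two theories agree. It is therefore natural to ask which games have a stable core. We call the decision problem \SC.

This question has a long history. Convexity~\cite{Shapley}, largeness of the core~\cite{Sharkey} and extendability~\cite{KS} are sufficient but not necessary, and van Gellekom, Potters and Reijnierse~\cite{GPR} single out the general question as an important open problem. Characterizations are known for special classes, including assignment games~\cite{SR}, coloring games on perfect graphs~\cite{BO} and matching games~\cite{SS}. For general games, Jain and Vohra~\cite{JV} gave a finite procedure. Grabisch and Sudh\"olter~\cite{GS} obtained a necessary and sufficient condition, \emph{nested balancedness}, which has been implemented for very few players~\cite{LGS}. This condition is far more involved than the single linear program that decides whether the core is nonempty. To our knowledge, it was not known whether an equally efficient test could exist for stability.

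The complexity of other solution concepts has been studied extensively, following Deng and Papadimitriou~\cite{DP}. For succinct games, membership in the core, the kernel and the bargaining set is complete for coNP, $\Delta_2^p$ and $\Pi_2^p$ respectively~\cite{DP,GMPS}. This literature concentrates on succinct games because its problems become easy once all $2^n$ values are written down. We show that \SC\ is harder in both settings.

\paragraph*{Our results}
We give matching upper and lower bounds for three representations.
\begin{itemize}
\item If the coalitions of positive value are listed, \SC\ is coNP-complete (Theorem~\ref{thm:sparse}).
\item For marginal contribution nets it is $\Pi_3^p$-complete. The upper bound holds whenever values can be computed in polynomial time (Theorem~\ref{thm:pi3}).
\item For the full table with $L$-bit values, it can be solved in time $2^{O(n^2)}L^{O(1)}$ (Theorem~\ref{thm:alg}). General-purpose quantifier elimination~\cite{BPR} gives the exponent $O(n^3)$.
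\item Under the Exponential Time Hypothesis (ETH), it cannot be solved in time $2^{o(n^2)}L^{O(1)}$, even for totally balanced games (Theorem~\ref{thm:eth}).
\end{itemize}
For a table with $m=2^n$ entries, the complexity is thus $m^{\Theta(\log m)}$ under the ETH. In particular, one should not expect to characterize stable cores by polynomially many, efficiently constructible linear programs.

The starting point of our lower bounds is an idea of Hanaka, K\"ohler and Lampis~\cite{HKL}. They study hedonic games, where there are no payments and ``core stability'' refers to a different property, the existence of a partition that no coalition blocks. In their double-exponential lower bound for pathwidth, a blocking coalition must contain one of two cycles for each bit of the index of a clause. A logarithmic number of cycles then suffices to select any clause. We replace the cycles by single players, so that $O(n)$ players can select among exponentially many constraints.

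Using this idea for \SC\ raises a new difficulty. When the constraints are unsatisfiable, \emph{every} real vector that is an imputation outside the core must be dominated, including those that encode nothing and those arbitrarily close to the core. We handle this with a gadget that confines the undominated ones to a small region far from the core. Our algorithm uses a different technique: it detects an undominated imputation as a hole in a union of convex sets.

\section{Preliminaries}

A \emph{game} $(N,v)$ consists of a set $N$ of $n\ge2$ players and a function $v:2^N\to\mathbb{Q}$ with $v(\emptyset)=0$. We write $x(S)=\sum_{i\in S}x_i$ and $[k]=\{1,\dots,k\}$. An \emph{imputation} is a vector $x\in\R^N$ with $x(N)=v(N)$ and $x_i\ge v(\{i\})$ for all $i$. The \emph{core} $C(v)$ is the set of imputations with $x(S)\ge v(S)$ for all $S\subseteq N$. An imputation $x$ \emph{dominates} an imputation $y$ \emph{via} $S\neq\emptyset$ if $x(S)\le v(S)$ and $x_i>y_i$ for all $i\in S$.

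\begin{definition}[Stable core]
A \emph{witness} is an imputation that is neither in the core nor dominated by an element of the core. The core is \emph{stable} if there is no witness.
\end{definition}

Core elements are never dominated, so this says exactly that the core is a stable set. If $x\in C(v)$ dominates $y$ via $S$, then $y(S)<v(S)=x(S)$, and in particular $S\ne N$. The imputations dominated by the core via $S$ are those in the open convex set
\[
\Dom(S)=\{y\in\R^N:\text{some }x\in C(v)\text{ has }x(S)=v(S)\text{ and }x_i>y_i\text{ for all }i\in S\}.
\]

A game is \emph{totally balanced} if its restriction to each nonempty coalition has a nonempty core. Such games are superadditive. We use the following construction of Shapley and Shubik~\cite{ShSh}.

\begin{lemma}\label{lem:cover}
Suppose $C(v)\neq\emptyset$, and let $\bar v(S)=\min\{x(S):x\in\R^S,\ x(T)\ge v(T)\text{ for all }T\subseteq S\}$. Then $\bar v$ is totally balanced and has the same witnesses as $v$.
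\end{lemma}
\begin{proof}
A minimizer for $S$ is in the core of the restriction of $\bar v$ to $S$. We have $\bar v\ge v$, with equality on singletons and on $N$, and every $x\in C(v)$ satisfies $x(S)\ge\bar v(S)$. So the games have the same imputations and core, and domination in $v$ implies domination in $\bar v$. Conversely, duality gives weights $\mu_T\ge0$ on the nonempty subsets of $S$ with $\sum_{T\ni i}\mu_T=1$ for $i\in S$ and $\bar v(S)=\sum_T\mu_Tv(T)$. Hence $x(S)\le\bar v(S)$ implies $x(T)\le v(T)$ for some nonempty $T\subseteq S$.
\end{proof}

\subsection{Representations and complexity}

We denote by $L$ the maximum encoding length of a value of the game. A \emph{table} gives all $2^n$ values. A \emph{list} gives the coalitions of positive value with their values, and all other coalitions have value $0$. A \emph{marginal contribution net}~\cite{IS} is a set of rules. Each rule has a rational weight and a pattern, which is a conjunction of conditions of the form $i\in S$ or $i\notin S$. The value $v(S)$ is the total weight of the rules whose pattern $S$ satisfies.

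We use the ETH~\cite{IPZ} in the form that \textsc{3-SAT} on $m$ variables has no $2^{o(m)}$-time algorithm. Deciding a sentence $\exists\alpha\,\forall\alpha'\,\exists\alpha''\,\psi$, with $\psi$ in 3-CNF, is $\Sigma_3^p$-complete~\cite{Stockmeyer}. All our upper bounds rely on the next lemma.

\begin{lemma}\label{lem:small}
If a game has a witness, then it has a rational witness of encoding length $(n+L)^{O(1)}$. Moreover, for rational $y$, the statement $y\notin\Dom(S)$ has a certificate that can be checked in polynomial time using at most $n+1$ values of $v$.
\end{lemma}
\begin{proof}
Write the conditions $x\in C(v)$ and $x(S)=v(S)$ as $Mx\ge b$. The entries of $M$ are in $\{0,\pm1\}$ and those of $b$ are values of $v$ up to sign. By Motzkin's transposition theorem~\cite{Schrijver}, $y\notin\Dom(S)$ if and only if there are $\mu,\nu\ge0$, with $\nu$ supported on $S$ and $\mu M+\nu=0$, such that
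\[
\mu b+\nu y>0,\qquad\text{or}\qquad \nu\ne0\ \text{ and }\ \mu b+\nu y\ge0 .
\]
The pairs $(\mu,\nu)$ form a pointed cone. If a sum of such pairs satisfies the displayed condition, then so does a summand, so we may take $(\mu,\nu)$ on an extreme ray. It then has at most $n+1$ nonzero entries, which by Cramer's rule can be scaled to integers of size at most $n!$. This is the certificate.

Now let $y$ be a witness. For each $S$, fix such a certificate and regard its inequality as a condition on $y$. Add the conditions defining imputations and one inequality $y(T)<v(T)$ that holds for $y$. Every solution of this system is a witness. A solvable system of weak and strict linear inequalities has a solution whose length is polynomial in the dimension and the length of the longest inequality~\cite[Chapter~10]{Schrijver}.
\end{proof}

\section{Encoding Constraints in a Game}\label{sec:construction}

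This section contains the construction behind all three lower bounds. We first describe the constraints that it encodes.

A \emph{threshold system} consists of a set $Z$ of variables, a rational budget $\beta\ge0$, a set $H$ of clauses and an auxiliary set $\Omega$, all sets being finite. Each clause $h$ has
\begin{itemize}
\item a nonempty set $J_h\subseteq Z$ and a rational threshold $\theta_{h,j}>0$ for each $j\in J_h$;
\item an \emph{address} $(h_1,\dots,h_\ell)\in\{0,1\}^\ell$, where $\ell\ge1$ and different clauses have different addresses;
\item a family $\mathcal K_h$ of nonempty subsets of $\Omega$, called its \emph{cancellations}.
\end{itemize}
The clause is \emph{active} if $\mathcal K_h=\emptyset$. A vector $z\in\R^Z_{\ge0}$ \emph{satisfies} $h$ if $z_j\ge\theta_{h,j}$ for some $j\in J_h$. It is a \emph{solution} if $z(Z)\le\beta$ and it satisfies all active clauses. Cancellations are needed only for Theorem~\ref{thm:pi3}. Elsewhere $\Omega=\emptyset$.

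\begin{proposition}\label{prop:main}
For every threshold system, the game defined in Section~\ref{sec:game} has $|Z|+|\Omega|+2\ell+24$ players and a nonempty core. Its core is stable if and only if the system has no solution.
\end{proposition}

\subsection{An Auxiliary Class of Games}

In a \emph{requirement game}, the players are a set $X$ of \emph{inputs}, a set $P$ of \emph{payees} and one further player $o$. Each payee $p$ has a family of subsets of $X$, called its \emph{pieces}, and a number $c_p(D)\ge0$ for each piece $D$. The empty set is always a piece, with $c_p(\emptyset)=0$. We set $v(D\cup\{p\})=c_p(D)$ for these sets and $v(N)=B$ for a given $B>0$. All other coalitions have value $0$.

For $x\in\R^X_{\ge0}$, define the \emph{requirement} of $p$ and the \emph{cost} of $x$ by
\[
r_p(x)=\max_D\big(c_p(D)-x(D)\big),\qquad \cost(x)=x(X)+\sum_{p\in P}r_p(x),
\]
where $D$ ranges over the pieces of $p$. We apply such functions to imputations by restricting them to $X$. An imputation $x$ is in the core exactly when $x_p\ge r_p(x)$ for all payees, and then $\cost(x)\le B$. Conversely, any $x\in\R^X_{\ge0}$ of cost at most $B$ has a \emph{completion} in the core, which pays $r_p(x)$ to each payee $p$ and the remainder to $o$.

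\begin{lemma}\label{lem:req}
Let $y$ be a witness of a requirement game and $p$ a payee. Let $x\in\R^X_{\ge0}$ satisfy $\cost(x)<B$, and suppose that $x\ge y$ coordinatewise on every piece attaining $r_p(x)$. Then $y_p\ge r_p(x)$.
\end{lemma}
\begin{proof}
Suppose $y_p<r_p(x)$. Among the pieces attaining $r_p(x)$, let $D$ be inclusion-minimal. Obtain $x'$ by adding $\varepsilon>0$ to each input in $D$ and $|X|\varepsilon$ to each other input. Every other piece attaining $r_p(x)$ has a member outside $D$, so its sum increases at least as much as that of $D$. For small $\varepsilon$, therefore, $D$ attains $r_p(x')$, and we still have $r_p(x')>y_p$ and $\cost(x')<B$. The completion of $x'$ dominates $y$ via $D\cup\{p\}$, a contradiction.
\end{proof}

\subsection{The Construction}\label{sec:game}

We begin with an overview. Paying the inputs too little creates three \emph{shortages} $u_1,u_2,u_3\in[0,1]$, and each of nine payees requires the sum of two of them. The total value is $6+4\sigma$, where $\sigma$ is slightly less than $6/5$, and this limits the total shortage in the core to $\sigma$. None of the nine payees can then get more than $\sigma$ by deviating to the core. An imputation can exploit this by paying each of them $\sigma$ and leaving almost nothing for the inputs. This is just affordable, since $9\sigma$ is slightly less than $6+4\sigma$. We show that all witnesses have this form. The small amount left over is the budget of the threshold system. Finally, for each clause we add a coalition without payees, identified by the address of the clause, which eliminates the witnesses that falsify it.

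Let $n=|Z|+|\Omega|+2\ell+24$, $\Gamma=1/(200n)$ and $\lambda=\Gamma/(\ell+1)$. Write $\theta_h(E)=\sum_{j\in E}\theta_{h,j}$. After scaling the budget and the thresholds by a common factor, we may assume that $\beta<\lambda$ and $\theta_h(J_h)<\lambda$ for all $h$. Set
\[
\sigma=\frac{6-\beta-4\Gamma}{5},\qquad B=6+4\sigma .
\]
Then
\begin{equation}\label{eq:sigma}
1<\sigma-\Gamma<\sigma<6/5\qquad\text{and}\qquad B-9\sigma=\beta+4\Gamma .
\end{equation}
We first define a requirement game $v_0$ with total value $B$.

\paragraph*{Inputs}
Let $A=\{a_{i,0},a_{i,1}:i\in[\ell]\}$, and for each clause let $A_h=\{a_{i,h_i}:i\in[\ell]\}$. The inputs are the elements of $\Omega$ and of six disjoint \emph{blocks}, two for each index $i\in[3]$:
\[
Q_1=Z\cup A\cup\{e_1,e_2,e_3,e_4,g\},\quad Q_2=\{b_2\},\quad Q_3=\{b_3\},\quad Q_i'=\{b_i'\}\ \ (i\in[3]).
\]

\paragraph*{Shortage gadget}
Let
\[
u_i(x)=\max\{0,\ 1-x(Q_i),\ 1-x(Q'_i)\},\qquad s(x)=u_1(x)+u_2(x)+u_3(x).
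\]
For each pair $\{i,j\}\subseteq[3]$ we create three \emph{shortage payees}, each with requirement $u_i(x)+u_j(x)$. Formally, their pieces are the sets $D_i\cup D_j$ with $D_m\in\{\emptyset,Q_m,Q'_m\}$, and $c_p(D_i\cup D_j)$ is the number of nonempty sets among $D_i,D_j$.

\paragraph*{Threshold gadget}
We create four payees $t_1,\dots,t_4$. The nonempty pieces of $t_d$ are
\begin{enumerate}
\item[(i)] $\{e_d\}$, with number $\Gamma$;
\item[(ii)] $A_h\cup E$ for $h\in H$ and $E\subseteq J_h$, with number $\ell\lambda+\theta_h(E)$;
\item[(iii)] $A_h\cup K$ for $h\in H$ and $K\in\mathcal K_h$, with number $\Gamma$.
\end{enumerate}
The numbers in (ii) are less than $\Gamma$, so $0\le r_{t_d}(x)\le\Gamma$. This completes the definition of $v_0$.

\paragraph*{Clause coalitions}
The final game $v$ agrees with $v_0$, except that for each $h\in H$ the coalition $T_h=\{b_2,b_3\}\cup A_h\cup J_h$ has value
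\[
v(T_h)=2-\sigma+\ell\lambda+\theta_h(J_h).
\]

\begin{proof}[Proof of Proposition~\ref{prop:main}]
For $x\in\R^X_{\ge0}$ define the \emph{overhead}
\[
W(x)=x(\Omega)+\sum_{d=1}^4r_{t_d}(x)+\sum_{i=1}^3\ \sum_{Q\in\{Q_i,Q_i'\}}\big(x(Q)-1+u_i(x)\big).
\]
All its terms are nonnegative. The shortage payees require $6s(x)$ in total, so
\begin{equation}\label{eq:cost}
x(X)+\sum_{d=1}^4 r_{t_d}(x)=6-2s(x)+W(x),\qquad \cost(x)=6+4s(x)+W(x).
\end{equation}
In particular, every $x\in C(v_0)$ satisfies $s(x)+W(x)/4\le\sigma$. Paying $1$ to $g$ and to each of the five singleton blocks, and $0$ to the other inputs, has cost at most $6+4\Gamma<B$. Hence $C(v_0)\ne\emptyset$.

We first show that the clause coalitions do not change the core.

\begin{claim}\label{cl:tests}
Every $x\in C(v_0)$ satisfies $x(T_h)\ge v(T_h)$ for all $h\in H$. If equality holds for $h$, then $h$ is active and $x_j\le\theta_{h,j}$ for all $j\in J_h$.
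\end{claim}
\begin{proof}
The pieces of kinds (ii) and (iii) are common to $t_1,\dots,t_4$. Let $f$ be the maximum of $c_{t_1}(D)-x(D)$ over these pieces, and let $f_h=\ell\lambda+\theta_h(J_h)-x(A_h\cup J_h)$ be the term of $A_h\cup J_h$. Then
\[
x_{b_2}+x_{b_3}\ \ge\ 2-s(x)\ \ge\ 2-\sigma+\frac{W(x)}4\ \ge\ 2-\sigma+\frac{x(\Omega)}4+f\ \ge\ 2-\sigma+f_h,
\]
which is the desired inequality. Equality forces $x(\Omega)=0$ and $f=f_h$. The piece $A_h\cup(J_h\setminus\{j\})$ has term $f_h+x_j-\theta_{h,j}$, so $x_j\le\theta_{h,j}$. A cancellation of $h$ would give the term $\Gamma-x(A_h)>f_h$, so $h$ is active.
\end{proof}

Thus $C(v)=C(v_0)$. Since $v\ge v_0$ and the games have the same imputations, every witness of $v$ is a witness of $v_0$. The next claim locates these witnesses.

\begin{claim}\label{cl:far}
Every witness $y$ of $v_0$ satisfies $y(X\setminus\{e_1,\dots,e_4\})\le\beta$.
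\end{claim}
\begin{proof}
We write $u_i,s,W$ for $u_i(y),s(y),W(y)$ and proceed in four steps.

\smallskip\noindent\emph{Step 1: $y_{t_d}\ge r_{t_d}(y)$ for all $d$.}
We may assume $r_{t_d}(y)>0$. Let $x$ pay $1$ to $g$ and to each singleton block, and $\min\{y_i,\Gamma\}$ to every other input $i$. Then $s(x)=0$ and $\cost(x)\le6+(n+4)\Gamma<B$. We have $x\le y$ on all pieces of $t_d$, so $r_{t_d}(x)\ge r_{t_d}(y)>0$. A piece $D$ attaining $r_{t_d}(x)$ therefore has $x(D)<\Gamma$, and so $x=y$ on $D$. Lemma~\ref{lem:req} gives the bound.

\smallskip\noindent\emph{Step 2: with $\sigma'=\sigma-\min\{W/4,\Gamma\}$, each payee $p$ of the pair $\{i,j\}$ has $y_p\ge\min\{u_i+u_j,\sigma'\}$.}
It suffices to show $y_p\ge\tau$ whenever $0\le\tau<\min\{u_i+u_j,\sigma'\}$. Choose $u'_m\in[0,u_m]$ for $m\in[3]$ so that $u'_i+u'_j=\tau$ and the third number is $0$. Increase the inputs of $y$ to obtain a vector $x$ in which each block $Q$ of index $m$ has
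\[
x(Q)=\max\{y(Q),\,1-u'_m\}.
\]
Then $u_m(x)=u'_m$ for all $m$, so $s(x)=r_p(x)=\tau$. No term of the overhead has increased. If $W\le4\Gamma$, then $\tau+W(x)/4<\sigma$, so $\cost(x)<B$ by~\eqref{eq:cost}, and Lemma~\ref{lem:req} gives $y_p\ge\tau$.

If $W>4\Gamma$, then $\tau<\sigma-\Gamma$, and we modify $x$ using a small $\eta>0$. Set $x$ to $0$ on $\Omega$. Whenever a block of index $m$ has sum greater than $1-u'_m+\eta$, scale it down to this sum. The shortages are unchanged, and a block that was scaled down is not part of any piece attaining $r_p(x)$. Now $W(x)\le4\Gamma+6\eta$, so $\cost(x)<B$ for small $\eta$. Lemma~\ref{lem:req} again gives $y_p\ge\tau$.

\smallskip\noindent\emph{Step 3: $y(X)<1/10$.}
Steps 1 and 2, together with~\eqref{eq:cost}, give
\[
6+4\sigma=y(N)\ \ge\ 6-2s+W+3\sum_{i<j}\min\{u_i+u_j,\sigma'\}.
\]
Since $W\ge4(\sigma-\sigma')$, it follows that
\begin{equation}\label{eq:key}
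3\sum_{i<j}\min\{u_i+u_j,\sigma'\}-2s-4\sigma'\le0 .
\end{equation}
Call a pair \emph{large} if $u_i+u_j>\sigma'$, and write $[3]=\{i,j,k\}$.
\begin{itemize}
\item If no pair is large, then all payees receive their requirements, so $y$ is in the core.
\item If only $\{i,j\}$ is large, the left side of~\eqref{eq:key} equals $(u_i+u_j-\sigma')+4u_k>0$.
\item If only $\{i,j\}$ and $\{i,k\}$ are large, it equals $2(\sigma'-u_i)+u_j+u_k$. This is positive because $\sigma'>1\ge u_i$.
\end{itemize}
Each case is a contradiction, so all three pairs are large. All nine shortage payees thus receive at least $\sigma'\ge\sigma-\Gamma$. By~\eqref{eq:sigma}, $y(X)\le\beta+13\Gamma<1/10$.

\smallskip\noindent\emph{Step 4: each shortage payee $p$ has $y_p\ge\sigma$.}
Let $p$ belong to $\{i,j\}$ and let $0\le\tau<\sigma$. Increase the inputs of $y$ until the blocks of indices $i,j$ have sum $1-\tau/2>2/5$ and the other two have sum $1$. By Step 3, this adds more than $3/10>n\Gamma$ to every block. We can therefore do it so that each member of $Q_1$ receives at least $\Gamma$. Set the inputs in $\Omega$ to $0$ and call the result $x$. Every nonempty piece of $t_d$ meets $Q_1$, so $r_{t_d}(x)=0$ and $W(x)=0$. Also $s(x)=r_p(x)=\tau$, so $\cost(x)<B$. Lemma~\ref{lem:req} gives $y_p\ge\tau$.

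\smallskip
By Step 4 and~\eqref{eq:sigma}, $y(X)+\sum_dy_{t_d}\le\beta+4\Gamma$. By Step 1, $y_{t_d}+y_{e_d}\ge\Gamma$ for each $d$. Subtracting these four inequalities proves the claim.
\end{proof}

First suppose that $v$ has a witness $y$. We show that its restriction to $Z$ is a solution. By Claim~\ref{cl:far}, $y(Z)\le\beta$. Suppose that an active clause $h$ has $y_j<\theta_{h,j}$ for all $j\in J_h$. Define $x\in\R^X_{\ge0}$ by paying
\begin{itemize}
\item $\lambda$ to each member of $A_h$ and $2\lambda$ to each member of $A\setminus A_h$;
\item $\theta_{h,j}$ to each $j\in J_h$, and $0$ to the members of $(Z\setminus J_h)\cup\Omega$;
\item $\Gamma$ to each $e_d$, and to $g$ the positive amount that makes $x(Q_1)=1$;
\item $1$ to $b_1'$, and $1-\sigma/2$ to each of $b_2,b_2',b_3,b_3'$.
\end{itemize}
The pieces $\{e_d\}$ and $A_h\cup E$ have term $0$, and $h$ has no cancellations. Every other clause $h'$ has a different address, so $x(A_{h'})\ge(\ell+1)\lambda=\Gamma$. Hence $r_{t_d}(x)=0$ for all $d$. It follows that $W(x)=0$, $s(x)=\sigma$ and $\cost(x)=B$. The completion of $x$ is in the core and has $x(T_h)=v(T_h)$. It strictly improves on $y$ on $J_h$ by assumption. It also does so on $A_h\cup\{b_2,b_3\}$, where $y$ pays each player at most $\beta<\lambda$. So it dominates $y$, a contradiction.

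Conversely, let $z$ be a solution. Let $y$ agree with $z$ on $Z$ and pay $0$ to the other inputs, $\sigma$ to each shortage payee, $\Gamma$ to each $t_d$, and $\beta-z(Z)$ to $o$. By~\eqref{eq:sigma}, $y$ is an imputation. It is outside the core, since the payees of $\{2,3\}$ require $2>\sigma$. Suppose that $x\in C(v)$ dominates $y$ via $S$. Then $S\neq N$ and $v(S)>y(S)\ge0$, which leaves three cases.
\begin{itemize}
\item If $S=D\cup\{t_d\}$ for a piece $D$, then $y(S)\ge\Gamma\ge v(S)$.
\item If $S=D\cup\{p\}$ for a piece $D$ of a shortage payee, then
$x_p=c_p(D)-x(D)\le r_p(x)\le s(x)\le\sigma=y_p$.
\item If $S=T_h$, then Claim~\ref{cl:tests} shows that $h$ is active and $z_j<x_j\le\theta_{h,j}$ for all $j\in J_h$.
\end{itemize}
The first two cases contradict domination, and the third contradicts the choice of $z$. Hence $y$ is a witness.
\end{proof}

\section{Stable Core}

We now determine the complexity of \SC. We treat lists and marginal contribution nets first, and then turn to tables, where the natural parameter is the number of players.

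\subsection{Stable cores of succinctly represented games}

\begin{theorem}\label{thm:sparse}
\SC\ is coNP-complete for games given as lists.
\end{theorem}
\begin{proof}
Imputations are nonnegative, so unlisted coalitions affect neither the core nor domination. A short witness, which exists by Lemma~\ref{lem:small} if the core is not stable, can therefore be checked by solving one linear program for each listed coalition.

For hardness, take an instance $(G,\beta)$ of \textsc{Vertex Cover}. Let $Z=V(G)$, use the budget $\beta$, and create the clause $z_i\ge1\lor z_j\ge1$ for each edge $ij$. This system has a solution exactly when $G$ has a vertex cover of size at most $\beta$. Since $|J_h|=2$ for every clause, the game of Proposition~\ref{prop:main} has polynomially many coalitions of positive value, and they can be listed in polynomial time.
\end{proof}

For the next result we use all three parts of a threshold system. The witness chooses the first block of quantified variables, the address chooses the second, and a cancellation chooses the third.

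\begin{theorem}\label{thm:pi3}
\SC\ is $\Pi_3^p$-complete for marginal contribution nets. It is in $\Pi_3^p$ for every representation that lists the players and allows $v(S)$ to be computed in polynomial time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:small}, the core is not stable if and only if there exist a short imputation $y$ and a coalition $T$ with $y(T)<v(T)$ such that, for every nonempty $S$, there exists a certificate of $y\notin\Dom(S)$. This is a $\Sigma_3^p$ condition.

For hardness, consider a sentence $\exists\alpha\,\forall\alpha'\,\exists\alpha''\,\psi$, where $\psi$ is in 3-CNF and each block has $k$ variables. Let $Z=\{z_{i,0},z_{i,1}:i\in[k]\}$, $\Omega=\{\omega_{i,0},\omega_{i,1}:i\in[k]\}$, $\beta=k$ and $\ell=2k+1$. For each $i\in[k]$ create the active clause $z_{i,0}\ge1\lor z_{i,1}\ge1$, with an address starting with $1$. The vectors within budget that satisfy these clauses are exactly the encodings of assignments $\alpha$, given by $z_{i,\alpha_i}=1$ and $z_{i,1-\alpha_i}=0$.

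For each $\alpha,\alpha'\in\{0,1\}^k$, create the clause $\bigvee_{i\in[k]}(z_{i,1-\alpha_i}\ge1)$ with address $(0,\alpha,\alpha')$. Among all encodings, it excludes only that of $\alpha$. Its cancellations are the sets $\{\omega_{i,\alpha''_i}:i\in[k]\}$ for which $\psi(\alpha,\alpha',\alpha'')$ holds. Thus the encoding of $\alpha$ is a solution if and only if $\forall\alpha'\,\exists\alpha''\,\psi$ holds. By Proposition~\ref{prop:main}, the core of the associated game $v$ is stable exactly when the sentence is false.

It remains to represent the game by a small net. If a coalition with at least two members has value $0$, then making its value negative changes neither the imputations, nor the core, nor domination. We use this freedom.

Outside the coalitions arising from addresses that start with $0$, only polynomially many have positive value. Each of these gets a rule matching it alone. The remaining ones all contain $a_{1,0}$, and each matches one of the following mutually exclusive patterns. Here $S^*=S\setminus(A\cup Z\cup\Omega)$, $d\in[4]$ and $c\in\{0,1\}$:
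\begin{itemize}
\item $a_{1,0}\in S$, $S^*=\{t_d\}$ and $S\cap\Omega=\emptyset$, for pieces of kind (ii);
\item $a_{1,0}\in S$, $S^*=\{t_d\}$, $S\cap Z=\emptyset$, $\omega_{1,c}\in S$ and $\omega_{1,1-c}\notin S$, for pieces of kind (iii);
\item $a_{1,0}\in S$, $S^*=\{b_2,b_3\}$ and $S\cap\Omega=\emptyset$, for clause coalitions.
\end{itemize}
No singleton and no coalition with its own rule matches these patterns.

Within each pattern, the coalitions of positive value are described by a CNF formula of polynomial size in the membership variables. In every case it requires exactly one of $a_{i,0},a_{i,1}$ for each $i$. In the first case it also requires that $z_{i,1-c}\in S$ imply $a_{i+1,c}\in S$, for all $i\in[k]$ and $c\in\{0,1\}$. In the third case it requires the corresponding equivalences. In the second case it requires exactly one of $\omega_{i,0},\omega_{i,1}$ for each $i$, together with the clauses of $\psi$.

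All thresholds are equal, so on these coalitions $v(S)$ is an affine function of $|S\cap Z|$ within each pattern. We implement this function with one rule for the constant term and one for each member of $Z$ that the pattern allows. For each clause of the CNF formula, we add a rule of weight $-3$ matching the coalitions that fit the pattern and falsify the clause. The affine functions are always less than $3$. Hence coalitions that satisfy the formula get the correct value, and the other coalitions matching the pattern get a negative value.
\end{proof}

\subsection{Stable cores parameterized by the number of players}

We begin with the upper bound.

\begin{theorem}\label{thm:alg}
For games given as tables, \SC\ can be solved in time $2^{O(n^2)}L^{O(1)}$.
\end{theorem}

We must decide whether fewer than $2^n$ convex sets $\Dom(S)$ cover the imputations outside the core. These sets are projections and may have many facets, so we avoid computing them. We only determine which groups of at most $n+1$ sets intersect, and read off the existence of an uncovered point from homology. Homology has been used in a similar way to certify coverage in sensor networks~\cite{dSG}.

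The \emph{nerve} of a finite family of sets is the simplicial complex formed by its subfamilies with nonempty intersection. The nerve theorem states that the union of a finite family of open convex subsets of $\R^n$ is homotopy equivalent to its nerve~\cite[Corollary~4G.3]{Hatcher}.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Lemma~\ref{lem:small}, there is a fixed polynomial $q$ with the following property for $\varepsilon=2^{-q(n+L)}$. If a witness exists, then some witness $y$ satisfies $y(T)\le v(T)-\varepsilon$ for some nonempty $T$. We try each $T$.

Let $\mathcal U$ consist of the sets $\Dom(S)$, for $S\neq\emptyset$, and the $n+3$ open half-spaces
\[
y(N)<v(N),\qquad y(N)>v(N),\qquad y(T)>v(T)-\varepsilon,\qquad y_i<v(\{i\})\quad(i\in N).
\]
Let $U$ be the union of $\mathcal U$. Its complement $Y=\R^N\setminus U$ is exactly the set of witnesses with $y(T)\le v(T)-\varepsilon$. In particular, $Y$ is bounded.

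We claim that $Y\ne\emptyset$ if and only if $H_{n-1}(U;\mathbb F_2)\ne0$. If $Y=\emptyset$, then $U=\R^N$ and this group vanishes. If $y\in Y$, take a sphere centered at $y$ that is large enough to lie in $U$. Its class is nonzero in $H_{n-1}(\R^N\setminus\{y\};\mathbb F_2)$. Since $U\subseteq\R^N\setminus\{y\}$, its class in $H_{n-1}(U;\mathbb F_2)$ is nonzero too.

By the nerve theorem, we can compute this group in the nerve of $\mathcal U$. Only simplices with at most $n+1$ vertices are needed, and there are $2^{O(n^2)}$ candidates. To test a candidate, we solve a linear system with one vector $y$ and a separate vector $x^S\in C(v)$ for each chosen set $\Dom(S)$. It has $O(n^2)$ variables and $O(n2^n)$ weak or strict inequalities, so linear programming decides it in time $2^{O(n)}L^{O(1)}$. Finally, Gaussian elimination over $\mathbb F_2$ on two boundary matrices of size $2^{O(n^2)}$ gives the dimension of the homology group.
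\end{proof}

We now show that the quadratic exponent is necessary. A payoff can store $k$ bits, so $O(k)$ players can store an assignment to $k^2$ variables. Checking this assignment takes $2^{O(k)}$ threshold clauses, and their addresses need only $O(k)$ further players.

\begin{theorem}\label{thm:eth}
Under the ETH, \SC\ cannot be solved in time $2^{o(n^2)}L^{O(1)}$, even for totally balanced games given as tables with $L=n^{O(1)}$.
\end{theorem}
\begin{proof}
Let $\phi$ be a 3-CNF formula. By padding, assume that it has $k^2$ variables, and hence $O(k^6)$ distinct clauses. Split the variables into $k$ groups of size $k$. Let $R=2^k-1$ and identify the assignments of a group with $\{0,\dots,R\}$. Our threshold system has variables $z_i,\bar z_i$ for $i\in[k]$, budget $kR$, and no cancellations.

For each $i\in[k]$ and $c\in[R]$, create the clause
\[
z_i\ge c\ \lor\ \bar z_i\ge R-c+1 .
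\]
If $z_i<R$, then the clause with $c=\lfloor z_i\rfloor+1$ forces $\bar z_i\ge R-\lfloor z_i\rfloor$. So these clauses imply $z_i+\bar z_i\ge R$, with equality only if $z_i\in\{0,\dots,R\}$. Conversely, they hold whenever $z_i\in\{0,\dots,R\}$ and $\bar z_i=R-z_i$. The vectors within budget that satisfy them therefore correspond exactly to the assignments of $\phi$.

Next, consider a clause of $\phi$ and the set $I$ of at most three groups that it meets. For each assignment $(c_i)_{i\in I}$ of these groups that falsifies it, create the clause
\[
\bigvee_{i\in I}\big(z_i\ge c_i+1\ \lor\ \bar z_i\ge R-c_i+1\big).
\]
On vectors that encode assignments, this says that $z_i\neq c_i$ for some $i\in I$. Hence the system has a solution if and only if $\phi$ is satisfiable.

There are $O(k^62^{3k})$ clauses, so they can be given distinct addresses of length $\ell=O(k)$. Proposition~\ref{prop:main} gives a game with $n=O(k)$ players, whose core is nonempty and is stable exactly when $\phi$ is unsatisfiable. Its values have $O(k)$ bits, and its table can be written in time $2^{O(k)}$. Solving one linear program per coalition, we compute the table of the totally balanced game of Lemma~\ref{lem:cover}, again in time $2^{O(k)}$. Its values have $k^{O(1)}$ bits. An algorithm as in the statement would thus decide $\phi$ in time $2^{o(k^2)}$, contrary to the ETH.
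\end{proof}

\section{Conclusion}

Deciding whether the core is stable is harder than deciding whether it is nonempty. Under the ETH, this remains true when the whole game is written down, which helps to explain why the known general characterization is so involved. Our results leave open the graph games of Deng and Papadimitriou~\cite{DP}, in which the value of a coalition is the total weight of the edges it induces. The $\Pi_3^p$ upper bound applies to them, but our lower bound uses patterns involving many players. It would also be interesting to know whether the running time of Theorem~\ref{thm:alg} can be achieved with space polynomial in the size of the table.

\begin{thebibliography}{99}\small

\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy. On the combinatorial and algebraic complexity of quantifier elimination. \emph{J. ACM} 43, 1996.

\bibitem{BO} T. Bietenhader and Y. Okamoto. Core stability of minimum coloring games. \emph{Math. Oper. Res.} 31, 2006.

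\bibitem{DP} X. Deng and C. H. Papadimitriou. On the complexity of cooperative solution concepts. \emph{Math. Oper. Res.} 19, 1994.

\bibitem{dSG} V. de Silva and R. Ghrist. Coverage in sensor networks via persistent homology. \emph{Algebr. Geom. Topol.} 7, 2007.

\bibitem{GPR} J. R. G. van Gellekom, J. A. M. Potters and J. H. Reijnierse. Prosperity properties of TU-games. \emph{Int. J. Game Theory} 28, 1999.

\bibitem{Gillies} D. B. Gillies. Solutions to general non-zero-sum games. In \emph{Contributions to the Theory of Games IV}, Princeton University Press, 1959.

\bibitem{GS} M. Grabisch and P. Sudh\"olter. Characterization of TU games with stable cores by nested balancedness. \emph{Math. Program.} 203, 2024.

\bibitem{GMPS} G. Greco, E. Malizia, L. Palopoli and F. Scarcello. On the complexity of core, kernel, and bargaining set. \emph{Artif. Intell.} 175, 2011.

\bibitem{HKL} T. Hanaka, N. K\"ohler and M. Lampis. Core stability in additively separable hedonic games of low treewidth. arXiv:2402.10815, 2024.

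\bibitem{Hatcher} A. Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem{IS} S. Ieong and Y. Shoham. Marginal contribution nets: a compact representation scheme for coalitional games. In \emph{Proc. ACM EC}, 2005.

\bibitem{IPZ} R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63, 2001.

\bibitem{JV} K. Jain and R. V. Vohra. On stability of the core. Manuscript, 2006.

\bibitem{KS} K. Kikuta and L. S. Shapley. Core stability in $n$-person games. Manuscript, 1986.

\bibitem{LGS} D. Laplace Mermoud, M. Grabisch and P. Sudh\"olter. Minimal balanced collections and their application to core stability and other topics of game theory. \emph{Discrete Appl. Math.} 341, 2023.

\bibitem{Lucas} W. F. Lucas. The proof that a game may not have a solution. \emph{Trans. Amer. Math. Soc.} 137, 1969.

\bibitem{vNM} J. von Neumann and O. Morgenstern. \emph{Theory of Games and Economic Behavior}. Princeton University Press, 1944.

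\bibitem{Schrijver} A. Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{Shapley} L. S. Shapley. Cores of convex games. \emph{Int. J. Game Theory} 1, 1971.

\bibitem{ShSh} L. S. Shapley and M. Shubik. On market games. \emph{J. Econ. Theory} 1, 1969.

\bibitem{Sharkey} W. W. Sharkey. Cooperative games with large cores. \emph{Int. J. Game Theory} 11, 1982.

\bibitem{SS} E. Shellshear and P. Sudh\"olter. On core stability, vital coalitions, and extendability. \emph{Games Econ. Behav.} 67, 2009.

\bibitem{SR} T. Solymosi and T. E. S. Raghavan. Assignment games with stable core. \emph{Int. J. Game Theory} 30, 2001.

\bibitem{Stockmeyer} L. J. Stockmeyer. The polynomial-time hierarchy. \emph{Theoret. Comput. Sci.} 3, 1976.

\end{thebibliography}
\end{document}
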